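\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}^h_\bigstar}
\newcommand{\Om}{\Omega^\rho S^{\rho+1}}
\newcommand{\Omp}{\Omega^\rho_+ S^{\rho+1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[A short computation of $(BP_\R)_\bigstar\Om$]
{A short computation of the real Brown--Peterson homology of
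$\Omega^\rho S^{\rho+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Carrick--Guillou--Petersen computation of the
$RO(C_2)$-graded real Brown--Peterson homology of $\Om$. A degree argument takes
the place of the equivariant Nishida relations, and a dimension count takes the
place of their primality lemma. We also correct the stated form of the Bockstein
$E_\infty$-page and describe that page additively.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Nonequivariantly, the $2$-primary Brown--Peterson homology of $\Omega^2S^3$ is
controlled by the polynomials
\begin{equation}\label{eq:rk}
  r_k=\sum_{j=0}^{k-1}v_j\,e_{k-j}^{2^j}\qquad(k\geq1).
\end{equation}
Ravenel \cite{Rav} showed that they form a regular sequence of relations in the
Adams $E_2$-term, and Goerss \cite{Goe} connected his answer to Dieudonn\'e
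theory. With an equivariant Dieudonn\'e theory in view, Carrick, Guillou, and
Petersen \cite{CGP} carried out the analogous computation of
$(BP_\R)_\bigstar\Om$, where $\rho=1+\sigma$ is the regular representation of
$C_2$. They use the Borel Adams spectral sequence and find its $E_2$-term by the
$a_\sigma$-Bockstein spectral sequence ($a_\sigma$-BSS).

In this paper we give a shorter proof of their computation. Write $a=a_\sigma$
and $u=u_\sigma$, and set
\begin{align*}
  R&=\F_2[u^{\pm1},v_0,v_1,\dots,t_0,e_1,e_2,\dots]/(t_0^2+ue_1,r_1,r_2,\dots),\\
  N_n&=\F_2[v_0,v_1,\dots,e_1,e_2,\dots]/(v_0,\dots,v_{n-1},r_1,r_2,\dots).
\end{align*}
Let $Z\subset R$ be the subalgebra generated by $t_0$, the $e_i$, and the classes
$u^{2^{n+1}k}v_n$ for $n\geq0$ and $k\in\Z$.

\begin{maintheorem}[Proposition~\ref{prop:E1}, Corollary~\ref{cor:Einfty}]
\label{thm:A}
The $a$-BSS for $BP_\R\wedge\Omp$ has $E_1=R[a]$, and there is an isomorphism of
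algebras
\[
  E_\infty\cong
  Z[a]\big/\big(a^{2^{n+1}-1}\cdot u^{2^{n+1}k}v_n\mid n\geq0,\ k\in\Z\big).
\]
As a graded $\F_2[a]$-module,
\[
  E_\infty\cong\F_2[a,t_0,e_1,e_2,\dots]\ \oplus\
  \bigoplus_{n\geq0}T_n[a]/(a^{2^{n+1}-1}),
\]
where $T_n=v_nN_n[u^{\pm2^{n+1}}]\{t_0^\beta\mid 0\leq\beta<2^{n+1}\}$.
\end{maintheorem}

\begin{maintheorem}[Corollary~\ref{cor:collapse}]\label{thm:B}
All differentials in the Borel Adams spectral sequence for $BP_\R\wedge\Omp$
vanish.
\end{maintheorem}

\begin{rmk}\label{rmk:correction}
Theorem~\ref{thm:A} differs from the statement in \cite{CGP} in one respect. There
$E_\infty$ is said to be the subalgebra of $R[a]/(a^{2^{n+1}-1}v_n\mid n\geq0)$ on
the same generators, so that the quotient is formed before the subalgebra instead
of after it. Read literally, that statement is false. The algebra it describes is
a proper quotient of $E_\infty$: the class $a\,t_0^2e_1v_1$ vanishes in it but not
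in $E_\infty$. We prove this in Proposition~\ref{prop:compare}.
Theorems~\ref{thm:B} and~\ref{thm:C} hold exactly as stated in \cite{CGP}.
\end{rmk}

Let $L_{ev}$ be the wedge of the Snaith summands of $\Omp$ of even weight.

\begin{maintheorem}[Propositions~\ref{prop:split} and~\ref{prop:even}]
\label{thm:C}
There is an equivalence
\[
  BP_\R\wedge\Omp\simeq BP_\R\wedge(L_{ev}\vee\Sigma L_{ev}),
\]
and $BP_\R\wedge L_{ev}$ is strongly even. Restriction is an isomorphism
$(BP_\R)_{*\rho}\Om\cong BP_{2*}\Omega^2S^3$.
\end{maintheorem}

Three observations shorten the argument.
\begin{enumerate}
\item The only new fact needed about the equivariant coaction is that the $e_i$
are primitive, and this holds for degree reasons
(Proposition~\ref{prop:primitive}). It replaces the Dyer--Lashof operations,
co-Nishida relations, and fixed point calculations of \cite[Sections 4--7]{CGP}.
In particular, we neither use nor reprove the co-Nishida relations.
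\item The only commutative algebra needed is that certain sequences are regular,
and this follows by inspecting their zero sets (Lemma~\ref{lem:regular}). It
replaces the proof in \cite[Section 11]{CGP} that a family of rings are domains.
\item Each page of the singly graded Bockstein spectral sequence is a free module
on powers of $t_0$ (Proposition~\ref{prop:pages}). Turning the page doubles the
basis, and the vanishing needed for Theorems~\ref{thm:B} and~\ref{thm:C} is
visible from the range of the exponents.
\end{enumerate}

The outline is that of \cite{CGP}: run the $a$-BSS, deduce the Adams collapse from
vanishing in the stems $*\rho-1$, and use the Snaith splitting and Borel
completeness. The rings in Proposition~\ref{prop:pages} also occur in
\cite[Section 9]{CGP}, as quotients of Bockstein pages. Like \cite{CGP}, we start
from the additive computation of the homology of $\Om$ by Behrens and Wilson
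\cite{BW}. The calculation of the $E_1$-page is Ravenel's
\cite[Theorem 3.3]{Rav}, and regularity for sequences like \eqref{eq:rk} goes back
to \cite[Lemma 4.15]{RW}. Our proof of regularity is the familiar dimension count
for the jet schemes of $xy=0$; see \cite{GS}. The differentials on powers of $u$
are those of \cite{HK,Hill,LSWX}, and the passage from a gap to strong evenness is
due to Greenlees \cite[Lemma 1.2]{GreFour}.

\section{Notation}

\begin{itemize}
\item We work $2$-locally. We put $X=\Om$, so that $X_+=\Omp$.
\item $\bH=H\underline{\F}_2$, and $H_*$ is ordinary mod $2$ homology. For a
$C_2$-spectrum $Y$, the underlying spectrum is $Y^e$, and
$\bH^h_\bigstar Y=\pi_\bigstar F({EC_2}_+,\bH\wedge Y)$. Homology of spaces is
unreduced.
\item For $V=i+j\sigma$, we put $\dim V=i+j$ and $\delta(V)=i-j$. Thus
$\delta(V)=m$ exactly when $V$ has the form $k\rho+m$. For a homogeneous class,
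$\dim$ and $\delta$ refer to its stem.
\item The generators of $R[a]$ have the following stems. The $v_j$ have Adams
filtration $1$, and the others have Adams filtration $0$.
\[
\begin{array}{c|ccccc}
 & a & u & t_0 & e_i & v_j\\ \hline
\text{stem} & -\sigma & 1-\sigma & 1 & (2^i-1)\rho & (2^j-1)\rho\\
\delta & 1 & 2 & 1 & 0 & 0
\end{array}
\]
\item $P=\F_2[v_0,v_1,\dots,e_1,e_2,\dots]$, and $\ell_n=2^{n+1}-1$ for
$n\geq-1$.
\end{itemize}

\section{Background}

This section lists the results that we quote. All of them predate \cite{CGP} and
are inputs there as well.

\subsection{The dual Steenrod algebra}

We take the following from \cite[Section 6]{HK}; see also \cite[Section 2]{LSWX}.
The ring $\bH_\bigstar$ is the sum of $\F_2[a,u]$ and an ideal of $a$-power
torsion, while $\bH^h_\bigstar=\F_2[a,u^{\pm1}]$. The image of
$\bH_\bigstar\to\bH^h_\bigstar$ is therefore $\F_2[a,u]$.

The dual Steenrod algebra $\cA_\bigstar=\bH_\bigstar\bH$ is free over
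$\bH_\bigstar$ on the monomials
$\tau^\epsilon\xi^I=\tau_0^{\epsilon_0}\tau_1^{\epsilon_1}\cdots
\xi_1^{i_1}\xi_2^{i_2}\cdots$ with $\epsilon_j\in\{0,1\}$. Here
$|\tau_j|=(2^j-1)\rho+1$, and the $\xi_i$, of degree $(2^i-1)\rho$, are polynomial
generators of $\bH_\bigstar BP_\R$. Inverting $u$, completing at $a$, and killing
the $\xi_i$ gives the $a$-complete Hopf algebroid
\begin{equation}\label{eq:E}
  \cE=\bH^h_\bigstar[\tau_0,\tau_1,\dots]^\wedge_a/(\tau_j^2+a\tau_{j+1}),
  \qquad \eta_R(a)=a,\quad \eta_R(u)=u+a\tau_0,
\end{equation}
in which the $\tau_j$ are primitive.

For any $C_2$-spectrum $Y$, the cofiber sequence ${C_2}_+\to S^0\to S^\sigma$
gives an exact sequence
\begin{equation}\label{eq:les}
  \pi_{V+\sigma}Y\xrightarrow{\ a\ }\pi_VY\xrightarrow{\res}\pi_{\dim V}Y^e
  \longrightarrow\pi_{V+\sigma-1}Y\xrightarrow{\ a\ }\pi_{V-1}Y.
\end{equation}

\subsection{The Borel Adams spectral sequence}\label{sec:ASS}

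After a change of rings, Greenlees's Borel Adams spectral sequence for
$BP_\R\wedge Y$ has
\[
  E_2=\Ext_{\cE}(\bH^h_\bigstar,\bH^h_\bigstar Y),
\]
which is the cohomology of the $a$-completed cobar complex; see \cite{Gre},
\cite[Section 6]{HK}, and \cite[Section 2]{LSWX}. The spectral sequence is natural
in $Y$, is $a$-linear, and is multiplicative when $Y$ is a ring spectrum. For
$Y=S^0$ it collapses at $E_2$ \cite[Sections 1 and 4]{LSWX}.

The spectrum $BP_\R$ is Borel complete and has geometric fixed points $H\F_2$
\cite[Section 4]{HK}. Suppose that $Y$ is finite. Then $BP_\R\wedge Y$ is Borel
complete, and each $\pi_V(BP_\R\wedge Y)$ is finitely generated over $\Z_{(2)}$ by
isotropy separation. The spectral sequence converges to the $2$-completions of
these groups.

\subsection{The homology of the loop space}\label{sec:loop}

Classically, $H_*\Omega^2S^3=\F_2[x_1,x_2,\dots]$, where $x_1$ is the bottom class
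and the $x_i$, of degree $2^i-1$, are its iterated Dyer--Lashof operations
\cite[Part III]{CLM}. The quotient of the classical dual Steenrod algebra by the
squares of its Milnor generators $\zeta_i$ is the exterior Hopf algebra
$\Lambda=\Lambda(\zeta_1,\zeta_2,\dots)$. By the classical Nishida relations, it
coacts by
\begin{equation}\label{eq:classical}
  \psi(x_{k+1})=x_{k+1}\otimes1+\sum_{j=0}^{k-1}x_{k-j}^{2^{j+1}}\otimes\zeta_{j+1}
  \qquad(k\geq0);
\end{equation}
see \cite[Section 3]{Rav}.

\begin{thm}[{\cite[Theorem 4.1 and its proof]{BW}}]\label{thm:BW}
There are classes $t_j\in\bH_{(2^j-1)\rho+1}X$ for $j\geq0$ and
$e_i\in\bH_{(2^i-1)\rho}X$ for $i\geq1$ such that $\bH_\bigstar X$ is free over
$\bH_\bigstar$ on the monomials $t^\epsilon e^I$ with $\epsilon_j\in\{0,1\}$. The
class $t_0$ is the Hurewicz image of the inclusion $S^1\to X$, and $\res(t_j)=x_{j+1}$
and $\res(e_i)=x_i^2$.
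\end{thm}

The equivariant Snaith splitting \cite[Theorem VII.5.7]{LMS} is an equivalence
\[
  \Sigma^\infty X_+\simeq\bigvee_{w\geq0}L_w,\qquad
  L_w=\Sigma^\infty\big(C_\rho(w)_+\wedge_{\Sigma_w}S^w\big),
\]
where $C_\rho(w)$ is the space of ordered configurations of $w$ points in $\rho$.
Each $L_w$ is finite, and $L_1\simeq S^1$. Placing configurations side by side
along the trivial summand of $\rho$ gives products $L_w\wedge L_{w'}\to L_{w+w'}$.
With these products, $\bigoplus_wH_*L_w^e$ is the ring $\F_2[x_1,x_2,\dots]$, where
$x_i$ has weight $2^{i-1}$ \cite[Part III]{CLM}.

\section{The $\cE$-comodule $\bH^h_\bigstar\Om$}

Put $M=\bH^h_\bigstar X$. We need to know its reduction modulo $a$, together with
some of its primitives.

\begin{lem}\label{lem:moda}
The module $M$ is $a$-complete and $a$-torsion free. Restriction gives
isomorphisms
\[
  M/a\cong H_*(\Omega^2S^3)[u^{\pm1}],\qquad \cE/a\cong\Lambda[u^{\pm1}],
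\]
compatible with products and coactions. Under them $t_0=x_1$,
$e_i=u^{1-2^i}x_i^2$, and $\tau_j=u^{1-2^j}\zeta_{j+1}$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:BW}, $\bH\wedge X_+$ is a wedge of $RO(C_2)$-graded
suspensions of $\bH$, finitely many of each underlying dimension. The map from the
wedge to the product is an underlying equivalence, so $M$ is the corresponding
product of copies of $\bH^h_\bigstar$. This proves the first assertion, and
\eqref{eq:les} then identifies $M/a$.

The same argument applies to $\bH\wedge\bH$ and $\bH\wedge BP_\R$. Since $H_*BP$
is the subring of squares in the classical dual Steenrod algebra, killing the
$\xi_i$ gives $\cE/a\cong\Lambda[u^{\pm1}]$. The class $\tau_j$ restricts to a
nonzero primitive of $\Lambda$ in degree $2^{j+1}-1$, which must be $\zeta_{j+1}$.
The powers of $u$ are forced by the degrees.
\end{proof}

\begin{prop}\label{prop:primitive}
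The classes $t_0$ and $e_i$ are primitive in the $\cE$-comodule $M$.
\end{prop}

\begin{proof}
The class $t_0$ is spherical. For the $e_i$, note that $a$, $u$, and all the
basis elements in Theorem~\ref{thm:BW} have $\delta\geq0$. Since
$\bH_\bigstar$ maps into $\F_2[a,u]\subset\bH^h_\bigstar$, the map
$\bH_\bigstar X\to M$ is zero in all degrees with $\delta<0$.

Write the genuine coaction as
\[
  \psi(e_i)=\sum m_{\epsilon,I}\otimes\tau^\epsilon\xi^I,\qquad
  m_{\epsilon,I}\in\bH_\bigstar X.
\]
The counit gives $m_{0,0}=e_i$. The terms with $I\neq0$ vanish in $\cE$. If $I=0$
and $\epsilon\neq0$, then $\delta(m_{\epsilon,0})=-\sum_j\epsilon_j<0$, because
$\delta(e_i)=0$ and $\delta(\tau_j)=1$. Hence $m_{\epsilon,0}$ vanishes in $M$.
\end{proof}

\section{The $E_2$-term of the Borel Adams spectral sequence}

Let $C$ be the completed cobar complex of $M$ over $\cE$, and write
$\Ext=H(C)$ for the Borel Adams $E_2$-term. The $a$-BSS is the spectral sequence
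of the filtration of $C$ by powers of $a$.

By Lemma~\ref{lem:moda} and \eqref{eq:E}, $C$ is an $a$-complete, $a$-torsion free
differential graded algebra, and each $C/a^s$ is finite in each degree. It follows
that $\Ext=\lim_sH(C/a^s)$, and the kernel of $\Ext\to H(C/a^s)$ is $a^s\Ext$.
Thus
\begin{equation}\label{eq:converge}
  \bigcap_sa^s\Ext=0\qquad\text{and}\qquad
  E_\infty=\bigoplus_sa^s\Ext/a^{s+1}\Ext.
\end{equation}

\subsection{The $E_1$-page of the $a$-Bockstein spectral sequence}

We will use the following lemma twice. Its proof is in Section~\ref{sec:regular}.

\begin{lem}\label{lem:regular}
Let $b,c\geq0$. Any finite list of distinct terms of the sequence
\[
  v_0,\dots,v_{b-1},\quad e_1,\dots,e_c,\quad r_{b+c+1},r_{b+c+2},\dots
\]
is a regular sequence in $P$, in any order.
\end{lem}

\begin{prop}\label{prop:E1}
There is an isomorphism of algebras $H(C/a)\cong R$, with $v_j$ represented by
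$[\tau_j]$. Hence $E_1=R[a]$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:moda}, $C/a$ is the cobar complex of the commutative comodule
algebra $M/a$ over an exterior Hopf algebra with primitive generators $\tau_j$.
Its cohomology is that of $(M/a)[v_0,v_1,\dots]$ with differential
$\sum_jv_jq_j$, where the derivation $q_j$ extracts the coefficient of $\tau_j$
from the coaction. This identification is linear over the $v_j$ and the primitives
of $M/a$.

The complex is free over $P[u^{\pm1}]$ on the square-free monomials in the $x_i$.
By \eqref{eq:classical}, its differential sends $x_1$ to $0$ and
$u^{1-2^k}x_{k+1}$ to $r_k$. It is therefore the tensor product of
$\F_2[u^{\pm1}]\{1,t_0\}$ with the Koszul complex of $P$ on $r_1,r_2,\dots$. By
Lemma~\ref{lem:regular} with $b=c=0$, its cohomology is
$N_0[u^{\pm1}]\{1,t_0\}$. Finally, $t_0^2=x_1^2=ue_1$ in $M/a$.
\end{proof}

\subsection{The Bockstein differentials}

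\begin{lem}\label{lem:ann}
In $N_n$, the annihilator of $v_n$ is $(e_1^{2^n})$, and the annihilator of
$e_1^{2^n}$ is $(v_n)$.
\end{lem}

\begin{proof}
Modulo $(v_0,\dots,v_{n-1})$, the elements $r_1,\dots,r_n$ vanish and $r_{n+1}$
becomes $v_ne_1^{2^n}$. So $N_n=D/(v_ne_1^{2^n})$, where
$D=P/(v_0,\dots,v_{n-1},r_{n+2},r_{n+3},\dots)$. Lemma~\ref{lem:regular} with
$(b,c)=(n+1,0)$ and $(b,c)=(n,1)$ shows that $v_n$ and $e_1$ are nonzerodivisors
in $D$. Both claims follow by cancellation in $D$.
\end{proof}

We use the singly graded form of the Bockstein spectral sequence. For $q\geq1$,
consider the cochains $x\in C$ with $dx\in a^qC$. Let $Z_q\subset R$ consist of
the classes of these $x$ modulo $a$, and let $B_q\subset R$ consist of the classes
of the cocycles $a^{-q}dx$. Put $B_0=0$, $Z_\infty=\bigcap Z_q$, and
$B_\infty=\bigcup B_q$. Each $B_q$ is an ideal of the ring $Z_\infty$. The ring
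$K_q=Z_q/B_{q-1}$ carries the derivation $d_q[x]=[a^{-q}dx]$, whose image is
$B_q/B_{q-1}$ and whose homology is $K_{q+1}$. In these terms,
\begin{equation}\label{eq:Einfty}
  E_\infty=\bigoplus_{s\geq0}a^s\cdot Z_\infty/B_s.
\end{equation}

The classes $t_0$, $e_i$, and $v_j$ lie in $Z_\infty$, since $t_0$, $e_i$, and
$[\tau_j]$ are cocycles in $C$. From \eqref{eq:E} we get
$\tau_0^{2^n}=a^{2^n-1}\tau_n$, so that
$\eta_R(u^{2^n})=u^{2^n}+a^{\ell_n}\tau_n$. For every $m\in\Z$, therefore,
\begin{equation}\label{eq:du}
  d(u^{2^nm})\equiv m\,a^{\ell_n}u^{2^n(m-1)}[\tau_n]\pmod{a^{\ell_n+1}}.
\end{equation}
In particular, $u^{\pm2^n}\in Z_{\ell_n}$ and $d_{\ell_n}(u^{2^n})=v_n$. Taking
$m=2k+1$, we also see that $u^{2^{n+1}k}v_n$ lies in $B_{\ell_n}$ and is the
reduction of the class
\begin{equation}\label{eq:vnk}
  v_{n,k}=\big[a^{-\ell_n}d(u^{2^n(2k+1)})\big]\in\Ext.
\end{equation}
This class comes from the cobar complex of $S^0$.

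\begin{prop}\label{prop:pages}
Let $n\geq0$ and $\ell_{n-1}<q\leq\ell_n$. Then $K_q$ is a free module over
$N_n[u^{\pm2^n}]$ with basis $\{t_0^\beta\mid0\leq\beta<2^{n+1}\}$. The
differential $d_q$ vanishes if $q<\ell_n$, and the image of $d_{\ell_n}$ is $T_n$.
\end{prop}

\begin{proof}
The description of $K_1=R$ is Proposition~\ref{prop:E1}. Suppose that the
description holds for $q=\ell_{n-1}+1$. This ring is generated by $u^{\pm2^n}$,
$t_0$, the $e_i$, and the $v_j$, all of which lie in $Z_{\ell_n}$. So nothing
changes until $q=\ell_n$.

Let $F\subset K_{\ell_n}$ be the free $N_n[u^{\pm2^{n+1}}]$-module on the
$t_0^\beta$ with $\beta<2^{n+1}$. Then $K_{\ell_n}=F\oplus u^{2^n}F$, and for
$y\in F$ we have
\[
  d_{\ell_n}(y)=0,\qquad d_{\ell_n}(u^{2^n}y)=v_ny.
\]
The image is $v_nF=T_n$. By Lemma~\ref{lem:ann} and the relation $t_0^2=ue_1$, the
kernel is
\[
  F\oplus u^{2^n}e_1^{2^n}F=F\oplus t_0^{2^{n+1}}F.
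\]
The other half of Lemma~\ref{lem:ann} says that multiplication by $t_0^{2^{n+1}}$
identifies $F/v_nF$ with $t_0^{2^{n+1}}F$. Hence $K_{\ell_n+1}$ is free over
$N_{n+1}[u^{\pm2^{n+1}}]$ on the $t_0^\beta$ with $\beta<2^{n+2}$, which completes
the induction.
\end{proof}

\begin{cor}\label{cor:Einfty}
We have $Z_\infty=Z$, and $E_\infty$ is as described in Theorem~\ref{thm:A}.
\end{cor}

\begin{proof}
Fix a stem $V$, and take $n$ with $2^{n+1}-2>|\dim V|+|\delta(V)|$. Consider a
monomial $u^{2^nk}t_0^\beta y$ of $K_{\ell_n}$ in stem $V$, with $y\in N_n$. Then
\[
  \dim V=\beta+\dim y\qquad\text{and}\qquad\delta(V)=\beta+2^{n+1}k.
\]
These equations force $k=0$ and $\dim y<\dim v_n$. Below the dimension of $v_n$,
the ring $N_n$ agrees with $\F_2[e_1,e_2,\dots]$. So, in stem $V$, the page
$K_{\ell_n}$ agrees with $\F_2[t_0,e_1,e_2,\dots]$ for all large $n$. Therefore
\[
  Z_\infty/B_\infty=\F_2[t_0,e_1,e_2,\dots].
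\]
By Proposition~\ref{prop:pages}, the filtration
$0=B_0\subset B_1\subset\cdots$ of $B_\infty$ jumps only at the indices $\ell_n$,
and $B_{\ell_n}/B_{\ell_n-1}=T_n$. Together with \eqref{eq:Einfty}, this gives the
additive description of $E_\infty$.

The module $T_n$ is spanned by products of the classes
$u^{2^{n+1}k}v_n\in B_{\ell_n}$ with monomials in $t_0$, the $e_i$, and the $v_j$.
It follows that $Z_\infty=Z$, and that $B_s$ is the ideal of $Z$ generated by the
$u^{2^{n+1}k}v_n$ with $\ell_n\leq s$. Substituting this into \eqref{eq:Einfty}
gives the description of $E_\infty$ as an algebra.
\end{proof}

\begin{cor}\label{cor:gap}
The groups $\Ext$ vanish in all stems with $\delta=-1$ or $\delta=-2$.
\end{cor}

\begin{proof}
By \eqref{eq:converge}, it is enough to check this for $E_\infty$. The summand
$\F_2[a,t_0,e_1,\dots]$ has $\delta\geq0$. A monomial
$a^\alpha t_0^\beta u^{2^{n+1}k}v_ny$ in $T_n[a]/(a^{\ell_n})$, with $y\in N_n$, has
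\[
  \delta=\alpha+\beta+2^{n+2}k,\qquad
  0\leq\alpha\leq2^{n+1}-2,\qquad0\leq\beta\leq2^{n+1}-1.
\]
So $\delta\geq0$ if $k\geq0$, and $\delta\leq-3$ if $k<0$.
\end{proof}

\subsection{Comparison with the earlier presentation}

We now justify Remark~\ref{rmk:correction}. This subsection is not used
elsewhere.

\begin{prop}\label{prop:compare}
Let $E'$ be the subalgebra of $R[a]/(a^{\ell_n}v_n\mid n\geq0)$ generated by $a$,
$t_0$, the $e_i$, and the $u^{2^{n+1}k}v_n$. Sending each generator to its
namesake defines a surjection $E_\infty\to E'$. Its kernel contains the nonzero
class $z=a\,t_0^2e_1v_1$. Consequently, there is no graded isomorphism between
$E_\infty$ and $E'$.
\end{prop}

\begin{proof}
The relations in Theorem~\ref{thm:A} hold in $E'$, which gives the surjection. In
$R[a]$, the relations $t_0^2=ue_1$ and $r_2=0$ give
\[
  z=a\,u\,v_1e_1^2=a\,u\,v_0e_2,
\]
so $z$ maps to zero in $E'$.

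The survival of $z$ can be checked without Proposition~\ref{prop:pages}. In the
bidegree of $v_1e_1^2$, the ideal $(r_1,r_2,\dots)\subset P$ is spanned by
$v_0e_1^3$ and $v_0e_2+v_1e_1^2$. Hence $v_1e_1^2\neq0$ in $N_0$, and $z\neq0$ in
$E_1$. The class $z$ is a product of permanent cycles. It has $a$-filtration $1$,
so only $d_1$ could hit it. For $y\in N_0\{1,t_0\}$, the $d_1$ of the $a$-BSS sends
$u^my$ to $m\,a\,u^{m-1}v_0y$. Its image therefore involves only even powers of
$u$, whereas $z$ involves an odd one. So $z\neq0$ in $E_\infty$.

Finally, $E_\infty$ is finite in each fixed stem, Adams filtration, and
$a$-filtration. In the tridegree of $z$ it is thus strictly larger than $E'$.
\end{proof}

The point is that the boundaries form an ideal in the ring of permanent cycles,
and this ideal is smaller than the set of permanent cycles lying in the ideal of
$E_1$ that they generate.

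\section{The Borel Adams spectral sequence}

\begin{cor}\label{cor:collapse}
The Borel Adams spectral sequence for $BP_\R\wedge X_+$ has $E_2=E_\infty$.
\end{cor}

\begin{proof}
Let $G\subset\Ext$ be the subring generated by $a$, $t_0$, the $e_i$, and the
classes $v_{n,k}$ of \eqref{eq:vnk}. Each generator is a permanent cycle. The
classes $a$ and $t_0$ are spherical. The $v_{n,k}$ come from the spectral sequence
for $Y=S^0$, which collapses. A differential on $e_i$ would have $\delta=-1$, and
so vanishes by Corollary~\ref{cor:gap}.

By Corollary~\ref{cor:Einfty}, $G$ surjects onto $\Ext/a\Ext=Z$. Hence
$\Ext=G+a^s\Ext$ for every $s$. The first nonzero Adams differential would be an
$a$-linear endomorphism of $\Ext$ vanishing on $G$. Its image would lie in
$\bigcap_sa^s\Ext$, which is zero by \eqref{eq:converge}.
\end{proof}

The spectral sequence for each $L_w$ is a retract of that for $X_+$. So
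Theorems~\ref{thm:A} and~\ref{thm:B} determine, up to extensions, the
$2$-completion of each summand of
$(BP_\R)_\bigstar X=\bigoplus_w(BP_\R)_\bigstar L_w$.

\subsection{Consequences for $BP_\R\wedge\Omp$}

Put $L_{ev}=\bigvee_wL_{2w}$ and $L_{odd}=\bigvee_wL_{2w+1}$.

\begin{prop}\label{prop:split}
The products $L_1\wedge L_{2w}\to L_{2w+1}$ induce an equivalence of
$BP_\R$-modules $\Sigma BP_\R\wedge L_{ev}\simeq BP_\R\wedge L_{odd}$.
\end{prop}

\begin{proof}
On underlying homology, each product is multiplication by $x_1$. This is bijective
from weight $2w$ to weight $2w+1$, since $x_1$ is the only generator of odd
weight. The cofiber $Y$ of the product is thus a finite $C_2$-spectrum with $Y^e$
$2$-locally contractible. Since $BP_\R\wedge Y$ is Borel complete, it is
contractible.
\end{proof}

Following \cite[Definition 3.1]{HM}, a $C_2$-spectrum $Y$ is \emph{strongly even}
if, for all $k\in\Z$, the groups $\pi_{k\rho-1}Y$ and $\pi_{2k-1}Y^e$ vanish and
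$\res\colon\pi_{k\rho}Y\to\pi_{2k}Y^e$ is bijective.

\begin{prop}\label{prop:even}
Restriction is an isomorphism $(BP_\R)_{*\rho}X\cong BP_{2*}\Omega^2S^3$, and
$BP_\R\wedge L_{ev}$ is strongly even.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:gap}, the Adams $E_2$-term for each $L_w$ vanishes when
$\delta\in\{-1,-2\}$. By the convergence and finite generation recalled in
Section~\ref{sec:ASS}, so does $\pi_\bigstar(BP_\R\wedge L_w)$. Now apply
\eqref{eq:les} with $V=k\rho$. Since $\delta(V+\sigma)=-1$ and
$\delta(V+\sigma-1)=-2$, restriction is bijective in degree $k\rho$ for each
$BP_\R\wedge L_w$, and hence for any wedge of them.

It remains to show that $\pi_{2k-1}(BP\wedge L_{ev}^e)=0$. By
Proposition~\ref{prop:split}, the vanishing for $L_{odd}$ at $\delta=-2$ gives
vanishing for $L_{ev}$ at $\delta=-3$. Taking $V=k\rho-1$ in \eqref{eq:les} places
the group in question between groups with $\delta=-1$ and $\delta=-3$, both of
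which are zero.
\end{proof}

\section{Proof of Lemma~\ref{lem:regular}}\label{sec:regular}

\begin{proof}
It suffices to treat the first $m$ terms of the sequence, for each $m\geq b+c$.
They lie in $P_m=\F_2[v_0,\dots,v_{m-1},e_1,\dots,e_m]$, over which $P$ is free.
They are homogeneous of positive degree if we set $\deg v_j=2^{j+1}-1$ and
$\deg e_i=2^{i+1}-2$. In a polynomial ring, $m$ such elements form a regular
sequence in any order as soon as their zero set has codimension $m$
\cite[Theorem 17.4]{Mat}.

If $k\leq b+c$, then every monomial of $r_k$ is divisible by one of
$v_0,\dots,v_{b-1}$ or $e_1,\dots,e_c$. So our zero set is contained in that of
$r_1,\dots,r_m$. Take a point of the latter over $\overline{\F}_2$. Let $i$ and $j$
be the numbers of leading zeros in its coordinates $(v_0,\dots,v_{m-1})$ and
$(e_1,\dots,e_m)$. If $i+j<m$, then at this point
\[
  r_{i+j+1}=v_i\,e_{j+1}^{2^i}\neq0,
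\]
which is impossible. Hence at least $m$ coordinates of the point vanish. The zero
set thus lies in a finite union of coordinate subspaces of codimension $m$.
\end{proof}

\end{document}
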